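\documentclass[12pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,array,natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{example}{Example}

\newcommand*{\best}{\mathbf{Best}}
\newcommand*{\Ch}{\mathrm{Ch}}
\newcommand*{\E}{\mathbb{E}}
\newcolumntype{L}{>{\raggedright\arraybackslash}X}

\title{A Short Proof of the Later-Block Advantage\\
in Multi-Criteria Admissions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A college fills its seats one at a time, ranking applicants by a possibly
different criterion at each seat. Noda and Yago (2026) show that when the last
two blocks of seats are interchanged, each of the two criteria weakly prefers
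the class obtained when it chooses later. We prove this in a few lines, for
arbitrary rankings, acceptable sets, and responsive preferences. A criterion
with $b$ seats has its $b$ favorite applicants admitted in any order, and by
choosing last the other criterion completes that group optimally. We also give
a short proof of both parts of their large-market theorem for deferred
acceptance, by running the two orders side by side and altering one entry of
one student's list. Their theorem for the Boston mechanism follows as well.
\end{abstract}

\section{Introduction}

A school that awards some seats on examination scores and others on school
records must decide which seats to fill first. The decision matters because an
applicant who excels on both counts uses up a seat of whichever kind comes
first. \citet{NY} establish a general form of this effect, the
\emph{later-block advantage}. Their main theorem (Theorem~2 there) compares two
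precedence orders that differ by interchanging the final two blocks. However
the criteria rank a given set of applicants, each weakly prefers the whole
admitted class when its own block is last. They then carry the comparison to
deferred acceptance (DA) in large markets and to the Boston mechanism.

This paper gives simpler proofs of the main theorem and of these two
extensions, with no added hypotheses. Table~\ref{tab:summary} compares the
arguments.

\begin{table}[t]
\centering
\caption{Summary of the Proofs}
\label{tab:summary}
\small
\begin{tabularx}{\textwidth}{@{}lLL@{}}
\toprule
Setting & \citet{NY} & This paper\\
\midrule
Single college
& Theorem 2: an expansion theorem, a boundary invariance condition, and an
induction over swaps and relabelings
& Theorem~\ref{thm:swap}: one inclusion and one count\\
\addlinespace
DA, large market
& Theorem 4: a transition process with placeholders, construction of a stable
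matching, conditional return bounds, and a cited variance bound
& Theorem~\ref{thm:large}: two parallel runs, a switch of one list entry, and
a direct second moment\\
\addlinespace
Boston
& Theorem 5: a coupling and a separate lemma on truncated orders
& Theorem~\ref{thm:boston}: the same coupling and Theorem~\ref{thm:swap}\\
\bottomrule
\end{tabularx}
\end{table}

For a single college, the original proof moves from one order toward the other
a slot at a time. We compare the two classes directly. Both contain the
favorite applicants of criterion $B$, and the order that puts criterion $A$
last produces the class that $A$ likes best subject to containing them.

For DA, the difficulty is that the two orders may attract different applicants.
The original proof starts from the finished matching under one order and
converts it into a stable matching under the other. We instead execute both
algorithms together for as long as possible, so nothing has to be undone. Only
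a bounded number of students are then left to apply, and a counting argument
shows that the chains they start are unlikely to reach the college in question.

\section{Related Literature}

The model, the later-block advantage, and its two market versions are due to
\citet{NY}, whose proofs are the only earlier ones we know. Our treatment of
the Boston mechanism uses their coupling. We do not revisit their
counterexamples or their statements about the auxiliary constructions that we
avoid, such as their Theorem~3.

Their work builds on slot-specific priorities \citep{KS} and on comparisons of
processing orders in reserve systems \citep{DKPS,DPS,Almeer}. More recently,
\citet{DIY} compare the two orders of two reserves with distinct priorities,
for a different choice rule and in terms of access to reserved seats. The
closest precedent for our single-college argument is a familiar principle of
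reserve design: securing the protected seats first and filling the rest by
merit, as in \citet{HYY}, is the best way for merit to honor the protections
\citep[see][]{SY}. We observe that the same reasoning applies to unrelated
rankings, with the favorites of one criterion as the protected group.

The large-market model and its basic intuition come from \citet{IM} and
\citet{KP}. A rejection chain is likely to end at a popular college with an
empty seat before it returns to its origin, and a second moment shows that such
colleges are plentiful. We keep this plan. To bound the return probability,
we replace their sequential exposure of preferences by a switching, a standard
device in the study of random graphs \citep[e.g.,][]{MW}. We also prove the
second-moment estimate that we need. It does not rely on negative correlation,
which can fail for weighted sampling without replacement \citep{Alexander}.

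\section{Model}

Let $I$ be a finite set of students and $C$ a finite set of colleges. A
\emph{criterion} $t$ is a linear order $\succ_t$ on $I\cup\{\emptyset\}$, and
student $i$ is \emph{acceptable} to $t$ if $i\succ_t\emptyset$. For
$Z\subseteq I$, let $\best_t(Z,r)$ consist of the $r$ highest acceptable
members of $Z$, or of all acceptable members if there are fewer than $r$.

Each criterion also compares sets of students, by a complete and transitive
relation $\succeq_t$ that is \emph{responsive}: for distinct $i,j\notin S$,
\[
S\cup\{i\}\succ_t S\cup\{j\}\iff i\succ_t j,
\qquad
S\cup\{i\}\succ_t S\iff i\succ_t\emptyset .
\]

College $c$ has $q_c\ge1$ slots. Its \emph{precedence order} is a sequence of
$q_c$ criteria, one for each slot. Given a sequence $w$ of criteria and
applicants $X\subseteq I$, the slots act in turn. Each selects its best
acceptable applicant not yet selected, if there is one. The selected set is
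$\Ch_w(X)$. We write sequences by concatenation, with $t^r$ for $r$ copies of
$t$. The orders to be compared are
\[
v_{AB}=vA^{q_A}B^{q_B}
\qquad\text{and}\qquad
v_{BA}=vB^{q_B}A^{q_A},
\]
where $A$ and $B$ are criteria, $q_A,q_B\ge0$, and the prefix $v$ is arbitrary.
A map $f$ from precedence orders to sets of students has the
\emph{later-block advantage} if
\begin{equation}\label{eq:lba}
f(v_{BA})\succeq_A f(v_{AB})
\qquad\text{and}\qquad
f(v_{AB})\succeq_B f(v_{BA}).
\end{equation}

In a market, each student has a ranked list of acceptable colleges. Under DA,
she proposes to their slots in the order of her list, taking the slots of a
college from first to last, and she pauses whenever a slot holds her. Each slot
holds the best acceptable proposer it has seen and rejects the others. The one
outside result we use is classical: in whatever sequence the proposals are
made, DA ends in the same matching, the student-optimal stable matching of
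students to slots \citep{GS,McV,GI}. Let $\mu_c(w)$ be the set it assigns to
$c$ when $c$ uses the order $w$ and everything else is held fixed.

\section{Single College's Choice Problem}

\subsection{Expansion}

Responsiveness enters only through the following fact. A criterion allowed to
add at most $r$ students to a class does best by adding its favorites.

\begin{lem}\label{lem:best}
If $P\cap Z=\emptyset$, $S\subseteq Z$, and $|S|\le r$, then
$P\cup\best_t(Z,r)\succeq_t P\cup S$.
\end{lem}

All proofs are in Appendix~\ref{sec:proofs}. Taking $P$ to be the set selected
by a prefix shows that a criterion weakly gains from receiving all the slots
after that prefix. This covers Theorem~1 and Corollary~1 of \citet{NY}.

\subsection{Swap}

An example shows what different orders have in common.

\begin{example}
Six students are acceptable to both criteria, with rankings
\[
\succ_A:\ i_1,i_2,i_3,i_4,i_5,i_6;
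\qquad
\succ_B:\ i_1,i_2,i_6,i_5,i_4,i_3 .
\]
The orders $AABB$, $ABAB$, and $BBAA$ all admit $i_1$ and $i_2$, the two
favorites of $B$. They complete the class with $\{i_5,i_6\}$, $\{i_3,i_6\}$,
and $\{i_3,i_4\}$, respectively. The last completion is the best possible for
$A$, because $A$ chose it.
\end{example}

\begin{thm}\label{thm:swap}
For every $X\subseteq I$, the map $w\mapsto\Ch_w(X)$ has the later-block
advantage. More generally, let $a,b\ge0$, and let $u$ be any sequence of $a+b$
criteria in which $B$ occurs at least $b$ times. Then, for every prefix $v$,
\begin{equation}\label{eq:general}
\Ch_{vB^bA^a}(X)\succeq_A\Ch_{vu}(X).
\end{equation}
\end{thm}

The first sentence is Theorem~2 of \citet{NY}. The general form requires no
extra work, because the proof never uses the positions of the $B$-slots in $u$
or the criteria assigned to its other slots.

\section{Deferred Acceptance in Finite Markets}\label{sec:da}

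Under DA the later-block advantage can fail, since the applicant set depends on
the order \citep[Example~4]{NY}. We isolate this dependence by scheduling the
proposals suitably.

Call a student \emph{free} if no slot holds her and she has not exhausted her
list. We group proposals into \emph{applications}. In one application, a free
student proposes to the first slot of her next college. The student rejected
there, if any, proposes to its second slot, and so on through that college. An
application to $d$ is \emph{absorbed} if $d$ has had fewer than $q_d$ earlier
applicants.

Fix a college $c$, two orders $w,w'$ for it, and a numbering of the students.
Run DA once under each order, as follows.
\begin{description}
\item[Phase 1.] While some student is free in both runs, the lowest-numbered
such student makes her next application in both.
\item[Phase 2.] Finish each run separately, always letting its lowest-numbered
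free student apply.
\end{description}
A run \emph{returns} if one of its Phase~2 applications goes to $c$.

\begin{lem}\label{lem:phases}
\leavevmode
\begin{enumerate}
\item If neither run returns, then $\mu_c(w)=\Ch_w(X)$ and
$\mu_c(w')=\Ch_{w'}(X)$ for the same set $X$.
\item If all students are acceptable to all slots, then each run has at most
$q_c$ absorbed applications in Phase~2.
\end{enumerate}
\end{lem}

By part~1 and Theorem~\ref{thm:swap}, the map $\mu_c$ has the later-block
advantage unless one of the two runs for $v_{AB}$ and $v_{BA}$ returns.

\section{Large Markets}

Consider a sequence of markets, the $n$-th having $n$ colleges and $m$
students. We suppress the dependence on $n$. Rankings and precedence orders are
arbitrary and nonrandom. Colleges have weights $p_c>0$ summing to one, and each
student independently draws the list $(c_1,\dots,c_k)$ of distinct colleges
with probability
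\begin{equation}\label{eq:list}
\prod_{r=1}^k\frac{p_{c_r}}{\sum_{e\notin\{c_1,\dots,c_{r-1}\}}p_e}.
\end{equation}
The sequence is \emph{regular} if $k$ is constant, all students are acceptable
to all slots, and there is a constant $\bar q$ with $m\le\bar qn$ and
$q_c\le\bar q$ for all $c$.

Let $N_d$ be the number of students who list $d$. For $V\subseteq C$, put
\[
Y(V)=\bigl|\{d\in V:N_d<q_d\}\bigr|.
\]
The sequence is \emph{sufficiently thick} if $\E[Y(V_T)]\to\infty$ for some
constant $T\ge1$, where $V_T=\{d:p_d\ge\max_cp_c/T\}$.

For each college $c$, fix a pair of orders of the form $v_{AB},v_{BA}$. Let
$F_c$ be the event that $f=\mu_c$ violates \eqref{eq:lba} for this pair. The
next result is Theorem~4 of \citet{NY}.

\begin{thm}\label{thm:large}
Let the sequence of markets be regular.
\begin{enumerate}
\item As $n\to\infty$, we have $\frac1n\sum_{c\in C}\Pr[F_c]\to0$.
\item Under sufficient thickness, we have $\max_{c\in C}\Pr[F_c]\to0$.
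\end{enumerate}
\end{thm}

The idea is to take a profile of lists at which a student applies to $c$ in
Phase~2, and to replace $c$ on her list by an undersubscribed college that is
not much less popular. There are many ways to do so, and none lowers the
probability of the profile by more than a constant factor. Her application is
now absorbed, so by Lemma~\ref{lem:phases} there are at most $\bar q$ ways to
undo the change. Returns must therefore be rare.

\section{Boston Mechanism}

In round $r$ of the Boston mechanism, every student still unassigned applies to
the $r$-th college on her list, if there is one. The vacant slots of a college
then select from that round's applicants in precedence order, and their
selections are permanent. Let $\mu^{\mathrm{BM}}_c(w)$ be the class of $c$ under
the order $w$, with the submitted lists and the other colleges held fixed. The
next result is Theorem~5 of \citet{NY}.

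\begin{thm}\label{thm:boston}
If all criteria used by $c$ have the same acceptable students, then
$\mu^{\mathrm{BM}}_c$ has the later-block advantage.
\end{thm}

The order matters only in the round in which $c$ fills up. The slots still
vacant in that round may be divided differently between $A$ and $B$ under the
two orders, but \eqref{eq:general} allows for this.

\section{Conclusion}

The later-block advantage holds because choosing first gives a criterion only
the applicants who would have been admitted anyway, while the other criterion
decides the rest of the class. The comparison passes to a market whenever both
orders face the same applicants. Under the Boston mechanism with common
acceptability, they do so in the only round that matters. Under DA, they do so
unless an application reaches the college after the two runs separate.

\appendix

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma~\ref{lem:best}}

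\begin{proof}
Let $U=\best_t(Z,r)$. Delete the unacceptable members of $S$, which leaves at
most $|U|$ students. Replace each one outside $U$ by a missing member of $U$,
who ranks higher. Then add the members of $U$ that are still missing. By
responsiveness, every step weakly improves the union with $P$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:swap}}

\begin{proof}
Let $P=\Ch_v(X)$, $K=\best_B(X\setminus P,b)$, and $Z=X\setminus(P\cup K)$. By
definition,
\[
\Ch_{vB^bA^a}(X)=P\cup K\cup\best_A(Z,a).
\]
The order $vu$ also selects every $i\in K$. Otherwise the $B$-slots of $u$
would select at least $b$ members of $X\setminus P$ whom $B$ ranks above $i$,
contradicting $i\in K$. Hence
\[
\Ch_{vu}(X)=P\cup K\cup S\qquad\text{for some }S\subseteq Z.
\]
Moreover, $|S|\le a$. If $|K|=b$, this holds because $u$ has $a+b$ slots. If
$|K|<b$, then nobody in $Z$ is acceptable to $B$, and at most $a$ slots of $u$
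are not $B$-slots. Lemma~\ref{lem:best} now gives \eqref{eq:general}.

Taking $a=q_A$, $b=q_B$, and $u=A^aB^b$ gives the first comparison in
\eqref{eq:lba}. Exchanging the roles of $A$ and $B$ gives the second.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:phases}}

\begin{proof}
After any application, the first slot of a college has received proposals from
exactly the college's applicants so far, and holds the best acceptable one, if
any. The second slot has received proposals from exactly the remaining
applicants, and so on. Thus every college holds its choice from its applicants
so far. At the end of Phase~1 the two runs have made the same applications, so
part~1 holds with $X$ the set of Phase~1 applicants to $c$.

At that moment, each college other than $c$ holds the same students in both
runs. A student who is free in one run is not free in the other, so she must be
held there by $c$. Each run therefore enters Phase~2 with at most $q_c$ free
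students. An application is made by a free student and ends with at most one
student rejected by the college, so the number of free students never rises.
If everyone is acceptable, an absorbed application ends with nobody rejected by
the college, and the number falls by one. This proves part~2.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:large}}

We use two lemmas, both for regular markets.

\begin{lem}[Switching]\label{lem:switch}
Let $c\in C$, $T\ge1$, and $y>k$. If $V\subseteq C$ satisfies $p_d\ge p_c/T$
for all $d\in V$, then
\[
\Pr[F_c]\le\Pr[Y(V)<y]+\frac{2\bar qT^k}{y-k}.
\]
\end{lem}

\begin{proof}
On $F_c$, one of the two runs of Section~\ref{sec:da} returns. Fix one of the
two orders, and let $R$ be the set of list profiles at which its run returns
and $Y(V)\ge y$. It suffices to show that $\Pr[R]\le\bar qT^k/(y-k)$.

For $\omega\in R$, let $j$ be the first student to apply to $c$ in Phase~2 of
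this run. At least $y-k$ colleges $d\in V$ have $N_d<q_d$ and are not on $j$'s
list. For each of them, let $\omega^d$ be the profile obtained by replacing $c$
with $d$ on $j$'s list.

\emph{Step 1: $\Pr[\omega^d]\ge T^{-k}\Pr[\omega]$.}
In the product \eqref{eq:list} for $j$, the numerator $p_c$ becomes
$p_d\ge p_c/T$. Each of the at most $k-1$ later denominators $D$ includes the
term $p_d$, and becomes $D-p_d+p_c\le D+(T-1)p_d\le TD$. Nothing else changes.

\emph{Step 2: Any profile equals $\omega^d$ for at most $\bar q$ pairs
$(\omega,d)$.}
All lists have length $k$, so the applications made so far determine both the
current phase and the next student to apply. The run at $\omega^d$ therefore
agrees with the run at $\omega$ until $j$ reaches the altered entry, which
happens in Phase~2. She then applies to $d$. All earlier applicants to $d$ list
it at $\omega$, so there are fewer than $q_d$ of them and her application is
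absorbed. By Lemma~\ref{lem:phases}, the run at $\omega^d$ has at most $\bar q$
absorbed applications in Phase~2. Knowing which one is hers identifies $j$ and
$d$, and hence $\omega$.

Summing over all pairs gives
\[
(y-k)\,T^{-k}\Pr[R]\le\sum_{(\omega,d)}\Pr[\omega^d]\le\bar q.\qedhere
\]
\end{proof}

\begin{lem}[Second moment]\label{lem:moment}
Let $V\subseteq C$ and $\theta$ depend on $n$. Suppose that for each $d\in V$,
the next entry of a list equals $d$ with conditional probability at most
$\theta$, whatever the earlier entries. If $(m+1)\theta^2\to0$ and
$M=\E[Y(V)]\to\infty$, then $\Pr[Y(V)<M/2]\to0$.
\end{lem}

\begin{proof}
Put $\rho=k\theta$, and take $n$ so large that $\rho\le1/2$. Fix distinct
$d,e\in V$. By a union bound over positions, a list contains $e$ with
probability $\pi\le\rho$, and contains both $d$ and $e$ with probability at
most $\rho^2$.

Condition on the set of students who list $d$, and suppose that its size is
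$s<q_d$. The other $m-s$ students list $e$ independently, each with probability
at least $\sigma=\max\{\pi-\rho^2,0\}$. Thus $N_e$ conditionally dominates a
binomial variable with parameters $m-s$ and $\sigma$. Since $\sigma\le\pi$ and
$1-\sigma\le(1+2\rho^2)(1-\pi)$, for $0\le\ell\le m-s$ we have
\[
\binom{m-s}{\ell}\sigma^\ell(1-\sigma)^{m-s-\ell}
\le\gamma\binom m\ell\pi^\ell(1-\pi)^{m-\ell},
\qquad
\gamma=\frac{(1+2\rho^2)^m}{(1-\rho)^{\bar q}}.
\]
Summing over $\ell<q_e$ gives
$\Pr[N_e<q_e\mid N_d<q_d]\le\gamma\Pr[N_e<q_e]$. Therefore
$\E[Y(V)^2]\le M+\gamma M^2$. The hypothesis on $\theta$ implies $\gamma\to1$,
so Chebyshev's inequality yields
\[
\Pr[Y(V)<M/2]\le4\left(\frac1M+\gamma-1\right)\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Suppose that $V$ satisfies the hypotheses of Lemma~\ref{lem:moment} and that
$T\ge1$ is constant. Lemma~\ref{lem:switch} with $y=M/2$ then shows that
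\begin{equation}\label{eq:uniform}
\Pr[F_c]\to0\quad\text{uniformly over all $c$ with }
p_c\le T\min_{d\in V}p_d .
\end{equation}
It remains to choose $V$.

\emph{Part 1.}
Number the colleges so that $p_1\ge\dots\ge p_n$. Fix
$\varepsilon\in(0,1/2)$, and let $V=\{d:\varepsilon n<d\le2\varepsilon n\}$.
For $d\in V$, at least $\varepsilon n-k$ colleges of weight at least $p_d$ are
available at every draw. For large $n$ we may thus take
$\theta=1/(\varepsilon n-k)$, and $(m+1)\theta^2\to0$. Counting only the
colleges that nobody lists,
\[
\E[Y(V)]\ge|V|\,(1-k\theta)^{\bar qn}\to\infty,
\]
because the last factor tends to $\exp(-k\bar q/\varepsilon)>0$. With $T=1$,
\eqref{eq:uniform} covers all $c>2\varepsilon n$. Hence
$\limsup_n\frac1n\sum_c\Pr[F_c]\le2\varepsilon$, and $\varepsilon$ was
arbitrary.

\emph{Part 2.}
Let $T$ be the thickness constant, $V=V_T$, and $p=\max_cp_c$. The weights sum
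to one, so $|V|\le T/p$. For $d\in V$, the variable $N_d$ is binomial with $m$
trials and success probability $\pi_d\ge p_d\ge p/T$. Thus
\[
\Pr[N_d<q_d]\le\E\left[\frac{\bar q}{N_d+1}\right]
=\bar q\,\frac{1-(1-\pi_d)^{m+1}}{(m+1)\pi_d}
\le\frac{\bar qT}{(m+1)p}.
\]
Summing over $V$ gives $\E[Y(V)]\le\bar qT^2/((m+1)p^2)$. The left side tends
to infinity by thickness, so $(m+1)p^2\to0$. In particular, $kp\le1/2$ for large
$n$. Every denominator in \eqref{eq:list} is then at least $1/2$, and we may
take $\theta=2p$. Now \eqref{eq:uniform} covers every college.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:boston}}

\begin{proof}
Under either order, $c$ rejects all unacceptable applicants. As long as its
total number of acceptable applicants is at most $q_c$, it accepts them all and
fills its slots from the front. During these rounds, the two executions accept
and reject the same students at every college. If the total never exceeds
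$q_c$, the two classes are equal.

Otherwise, consider the round in which it first does. Under both orders, the
same set $P$ occupies the first $|P|$ slots, the same set $X$ of acceptable
students applies, and $c$ ends the round full. Its class under $w$ is therefore
$P\cup\Ch_{w^-}(X)$, where $w^-$ is $w$ without its first $|P|$ entries. This
deletion removes at least as many $B$-slots from $v_{BA}$ as from $v_{AB}$.
Hence we can write $v_{BA}^-=v'B^bA^a$ and $v_{AB}^-=v'u$, where $v'$ is what
remains of $v$, and $u$ has length $a+b$ and at least $b$ entries equal to $B$.

Comparing subsets of $I\setminus P$ through their unions with $P$ defines a
responsive preference. Applying \eqref{eq:general} to this preference gives
$\mu_c^{\mathrm{BM}}(v_{BA})\succeq_A\mu_c^{\mathrm{BM}}(v_{AB})$. The
comparison for $B$ is symmetric.
\end{proof}

\end{document}
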